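\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title{Riccati generators and subfields of strongly normal extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a strongly normal extension of a differential field $k$ whose constants are algebraically closed. Kumbhakar and Srinivasan proved that every nonalgebraic intermediate differential field contains either a nonalgebraic solution of a Riccati equation over $k$, or a nonalgebraic differential subfield that becomes an abelian extension after a finite base change. We give a short proof of their theorem. The Picard-Vessiot case, which takes up most of the original argument, follows from one Wronskian, with no structure theory of linear algebraic groups. Adding the cyclic vector lemma gives a sharper result: every intermediate differential field of a Picard-Vessiot extension is equal to $k\langle y'/y\rangle$ for a solution $y$ of a linear homogeneous differential equation over $k$.
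\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is an ordinary differential field of characteristic zero whose field of constants $C$ is algebraically closed. This article gives a short proof of the structure theorem of Kumbhakar and Srinivasan \cite{KS25} for the differential fields $K$ lying between $k$ and a strongly normal extension $E$ of $k$.

We begin with what is known about such fields. When $\mathrm{tr.deg}(K|k)=1$, a finite base change makes $K$ the field generated by a solution of a Riccati or a Weierstrass equation; see Matsuda \cite{Mat80}, Nishioka \cite{Nis89}, and Kumbhakar, Roy and Srinivasan \cite{KRS24}. When $E$ is a Picard-Vessiot extension, Andr\'e \cite{And14} showed that $K$ is generated by solutions of linear equations over $k$ exactly when it corresponds to an observable subgroup of the Galois group.

Kumbhakar and Srinivasan treat arbitrary transcendence degree. They call $K$ \emph{$k$-irreducible} if $\mathrm{tr.deg}(K|k)\geq1$ and $K$ is algebraic over each of its differential subfields that contain $k$ and are not algebraic over $k$. Their Theorem 1.1 says that a $k$-irreducible subfield of a Picard-Vessiot extension is finite over a field $k\langle y'/y\rangle$, where $y$ solves a linear homogeneous equation over $k$. The proof has separate unipotent, toric and semisimple cases, and the last of these uses the description of maximal connected subgroups. Their Theorem 1.2 extends the picture to strongly normal extensions by means of Albanese varieties of homogeneous spaces. Later, Freitag, Le\'on S\'anchez, Li and Nagloo \cite{FLLN26} recovered some of the results of \cite{KS25} from the model-theoretic work of Jaoui and Moosa \cite{JM25}.

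\subsection{Main results}
The first theorem strengthens \cite[Theorem 1.1]{KS25}. It assumes no irreducibility, and no algebraic extension appears in its conclusion.

\begin{theorem}\label{PV}
Let $E$ be a Picard-Vessiot extension of $k$ and let $K$ be any differential field with $k\subseteq K\subseteq E$. Then
$$K=k\langle y'/y\rangle$$
for some nonzero $y\in E$ that is annihilated by a monic operator $\mathcal L\in k[\partial]$.
\end{theorem}

The element $w=y'/y$ solves the \emph{Riccati equation} of $\mathcal L$, that is, the equation for $w$ obtained by substituting $y'=wy$ in $\mathcal L(y)/y=0$.

\begin{theorem}\label{SN}
Let $E$ be a strongly normal extension of $k$, let $k^0$ denote the algebraic closure of $k$ in $E$, and let $K$ be a differential field with $k\subseteq K\subseteq E$.
\begin{enumerate}[(a)]
\item Suppose that $K$ is $k$-irreducible. Then $K$ lies in a Picard-Vessiot extension $L\subseteq E$ of $k$, or $k^0K$ is an abelian extension of $k^0$.
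\item Suppose that the field $K$ embeds over $k$ in a purely transcendental extension of $k$. Then $K$ lies in a Picard-Vessiot extension $L\subseteq E$ of $k$.
\item In general, at least one of the following holds.
\begin{enumerate}[(i)]
\item $K$ lies in a Picard-Vessiot extension $L\subseteq E$ of $k$, and $K=k\langle w\rangle$ for a solution $w$ of a Riccati equation over $k$.
\item There is a differential field $k\subset M\subseteq K$, not algebraic over $k$, such that $k^0M$ is an abelian extension of $k^0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Parts (a) and (b) are \cite[Theorem 1.2]{KS25}. Part (c) contains the dichotomy announced in the abstract of that paper, because $w$ is nonalgebraic whenever $K$ is. (If $K$ is algebraic over $k$, then $k^0K=k^0$ is a trivial abelian extension.)

A few words on the proofs and their origins are in order. Elements of $K$ are fractions whose numerators and denominators solve linear equations over $k$. Replacing a common denominator by the Wronskian of its conjugates over $K$ gives a common denominator $v$ with $v'/v\in K$. Theorem \ref{PV} follows from this in a few lines, and the only Galois theory used is that $K$ is the fixed field of $\mathscr G(E|K)$.

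Passing from a stable subspace to its top exterior power is a classical device. It underlies Chevalley's theorem that a closed subgroup is the stabilizer of a line \cite[\S11.2]{Hum75}, and Beke's method for factoring differential operators \cite[\S4.2]{vdPS03}. A Wronskian also appears in the parabolic case of \cite[Lemma 3.7]{KS25}. What we add is the observation that, used as a denominator, it handles all subgroups at once.

For Theorem \ref{SN} we keep two things from \cite{KS25}: the subgroup $\mathscr H\mathscr N$ of Section \ref{secSN}, and the use in part (b) of the fact that abelian varieties are not unirational. The Albanese variety is replaced by Lemma \ref{group}. For connected groups, that lemma is in substance a result of Ishida \cite{Ish65} quoted in \cite{KS25}; we prove it directly, for all algebraic groups.

We do not revisit the theorem of \cite{KS25} on iterated extensions. Nor do we reprove the bounds on orders and ranks in \cite[Remark 3.9]{KS25}, which serve some of the applications there.

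\section{Preliminaries}

This section lists the standard facts that we use. All differential extensions $E$ of $k$ considered below are finitely generated as fields and have $C$ as their field of constants. We write $k[\partial]$ for the ring of linear differential operators over $k$, and $\mathscr G(E|K)$ for the group of differential automorphisms of $E$ fixing $K$ pointwise.

Elements $b_1,\dots,b_m\in E$ are linearly independent over $C$ if and only if their Wronskian $\det\big(b_j^{(i)}\big)_{0\leq i<m,\,1\leq j\leq m}$ is nonzero. Hence the solutions in $E$ of a linear homogeneous equation of order $n$ form a $C$-space of dimension at most $n$ \cite[\S1.2]{vdPS03}.

Let $T(E|k)$ be the set of $x\in E$ annihilated by some monic operator in $k[\partial]$. Equivalently, $x$ lies in a finite dimensional $k$-subspace of $E$ that is stable under $\partial$. The sum and the product of two such subspaces are again such subspaces, so $T(E|k)$ is a differential $k$-subalgebra of $E$. It is clearly stable under $\mathscr G(E|k)$. A Picard-Vessiot extension $E$ is generated by a fundamental system of solutions of a linear equation, so in that case $E$ is the field of fractions of $T(E|k)$.

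\subsection*{Galois correspondence}
Let $E$ be a strongly normal extension of $k$, for instance a Picard-Vessiot extension. The following results are due to Kolchin \cite{Kol53,Kol55}; see also \cite[Chapter VI]{Kol73}.
\begin{enumerate}[(G1)]
\item The group $\mathscr G=\mathscr G(E|k)$ is an algebraic group over $C$. The maps $K\mapsto\mathscr G(E|K)$ and $\mathscr H\mapsto E^{\mathscr H}$ are mutually inverse, inclusion reversing bijections between intermediate differential fields and closed subgroups. The field $E$ is strongly normal over $E^{\mathscr H}$, and $E^{\mathscr H^0}$ is the algebraic closure of $E^{\mathscr H}$ in $E$, where $\mathscr H^0$ is the identity component. If $\mathscr H$ is normal, then $E^{\mathscr H}$ is strongly normal over $k$ with group $\mathscr G/\mathscr H$.
\item $E$ is a Picard-Vessiot extension of $k$ if and only if $\mathscr G$ is linear.
\item $E$ is called an \emph{abelian extension} of $k$ if $\mathscr G$ is an abelian variety $A$. In that case $E$ is the function field of a principal homogeneous space under $A$ over $k$ \cite[Chapter VI, \S10]{Kol73}. Thus, for an algebraic closure $\bar k$ of $k$, the $\bar k$-algebra $\bar k\otimes_kE$ is isomorphic to the function field $\bar k(A)$.
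\end{enumerate}

\subsection*{Algebraic groups}
The next three facts are needed only in Section \ref{secSN}. All groups are in characteristic zero, so injective homomorphisms are closed embeddings.
\begin{enumerate}[({A}1)]
\item Closed subgroups, quotients, finite products and extensions of linear algebraic groups are linear \cite{Bri17}. The quotient of a connected algebraic group by its centre is linear, since the centre is the kernel of the adjoint representation; see also \cite[Theorem 13]{Ros56}.
\item (Chevalley) A connected algebraic group has a largest connected linear closed subgroup. This subgroup is normal, and the quotient by it is an abelian variety \cite[Theorem 16]{Ros56}.
\item Every rational map from a projective space to an abelian variety is constant \cite[Chapter II, \S1]{Lan59}.
\end{enumerate}

We close the section with the cyclic vector lemma, in a form that allows $k=C$.

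\begin{lemma}\label{cyclic}
Every finite dimensional $\partial$-stable $k$-subspace $U$ of $E$ has the form $U=k[\partial]y$ for some $y\in U$.
\end{lemma}

\begin{proof}
If $k\neq C$, every finite dimensional differential module over $k$ has a cyclic vector \cite[\S2.1]{vdPS03}. If $k=C$, then $\partial$ is a $C$-linear endomorphism of $U$. Its eigenspaces have dimension one, since they consist of solutions of first order equations. So there is one Jordan block for each eigenvalue, and such an endomorphism has a cyclic vector.
\end{proof}

\section{Intermediate fields of Picard-Vessiot extensions}

In this section we prove Theorem \ref{PV}. Let $E$ be a Picard-Vessiot extension of $k$, let $K$ be an intermediate differential field, and put $T=T(E|k)$. The main step is the choice of a good common denominator.

\begin{lemma}\label{denominator}
For any $f_1,\dots,f_r\in K$ there is a nonzero $v\in T$ such that $v'/v\in K$ and $vf_1,\dots,vf_r\in T$.
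\end{lemma}

\begin{proof}
Let $\mathscr H=\mathscr G(E|K)$. As $E$ is the field of fractions of $T$, there is a nonzero $b\in T$ with $f_ib\in T$ for all $i$. The elements $\sigma(b)$, for $\sigma\in\mathscr H$, solve one and the same linear equation, so they span a finite dimensional $C$-space $W$. Choose a basis of $W$ of the form $b_j=\sigma_j(b)$, with $\sigma_1,\dots,\sigma_m\in\mathscr H$, and let
$$v=\det\begin{pmatrix}b_1&\cdots&b_m\\ b_1'&\cdots&b_m'\\ \vdots&&\vdots\\ b_1^{(m-1)}&\cdots&b_m^{(m-1)}\end{pmatrix}\neq0.$$
All entries of this matrix lie in $T$, so $v\in T$. They still lie in $T$ after the first row is multiplied by $f_i$, because $f_ib_j=\sigma_j(f_ib)$. Hence $vf_i\in T$.

Finally, each $\sigma\in\mathscr H$ acts on $W$ by an invertible matrix over $C$, so $\sigma(v)=\det(\sigma|_W)\,v$. Therefore $\sigma$ fixes $v'/v$, and $v'/v\in E^{\mathscr H}=K$.
\end{proof}

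\begin{proof}[Proof of Theorem \ref{PV}]
For a differential field $k\subseteq F\subseteq E$ and a nonzero $z\in E$, the identity $(zg)'=z(g'+gz'/z)$ shows that
\begin{equation}\label{stable}
z'/z\in F\quad\Longrightarrow\quad zF\ \text{ is stable under }k[\partial].
\end{equation}

Being a subextension of a finitely generated field extension, $K$ has the form $k(f_1,\dots,f_r)$. Take $v$ as in Lemma \ref{denominator} and put
$$U=k[\partial]v+k[\partial](vf_1)+\dots+k[\partial](vf_r).$$
This space is nonzero and finite dimensional over $k$. By Lemma \ref{cyclic}, $U=k[\partial]y$ for some $y\neq0$, and $y\in T$ because $U$ is finite dimensional. Let $F=k\langle y'/y\rangle$.

By \eqref{stable} we have $U\subseteq vK$. So $y=vg$ with $g\in K$, and $y'/y=v'/v+g'/g\in K$. Thus $F\subseteq K$.

By \eqref{stable} again, $U\subseteq yF$. So the quotient of any two nonzero elements of $U$ lies in $F$, and in particular $f_i=vf_i/v\in F$ for all $i$. Thus $K\subseteq F$.
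\end{proof}

\begin{remark}
The original statement \cite[Theorem 1.1]{KS25} does not even require Lemma \ref{cyclic}. Let $K$ be $k$-irreducible and let $f\in K$ be transcendental over $k$; note that $f'\neq0$. Apply Lemma \ref{denominator} to $f$ alone. The elements $v$, $vf$, $v(f+1)$ are nonzero and lie in $T$, and their logarithmic derivatives $w_0,w_1,w_2$ lie in $K$. From $w_1-w_0=f'/f$ and $w_2-w_0=f'/(f+1)$ we get
$$f=\frac{w_2-w_0}{w_1-w_2}.$$
Hence some $w_i$ is transcendental over $k$. By irreducibility, $K$ is algebraic, and so finite, over $k\langle w_i\rangle$.
\end{remark}

\section{Intermediate fields of strongly normal extensions}\label{secSN}

We now prove Theorem \ref{SN}. The following lemma will supply the Picard-Vessiot extension $L$.

\begin{lemma}\label{group}
Let $\mathscr G$ be an algebraic group over $C$, let $\mathscr N\subseteq\mathscr G^0$ be a closed normal linear subgroup, and let $\mathscr H$ be a closed subgroup with $\mathscr G^0\subseteq\mathscr H\mathscr N$. Then $\mathscr H$ contains a closed normal subgroup $\mathscr D$ of $\mathscr G$ such that $\mathscr G/\mathscr D$ is linear.
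\end{lemma}

\begin{proof}
We use (A1) throughout. Let $\mathscr Z$ be the centre of $\mathscr G^0$, and put $\mathscr H_1=\mathscr H\cap\mathscr G^0$ and $\mathscr B=\mathscr H\cap\mathscr Z$. Then $\mathscr G^0=\mathscr H_1\mathscr N$, and $\mathscr B$ is normal in $\mathscr G^0$. The group $\mathscr H_1/\mathscr B$ embeds in $\mathscr G^0/\mathscr Z$, so it is linear. The image of $\mathscr N$ in $\mathscr G^0/\mathscr B$ is a linear normal subgroup, and the quotient by this image is a quotient of $\mathscr H_1/\mathscr B$. Hence $\mathscr G^0/\mathscr B$ is linear.

Since $\mathscr G^0$ centralizes $\mathscr B$, there are only finitely many conjugates $\mathscr B_1,\dots,\mathscr B_s$ of $\mathscr B$ in $\mathscr G$. Their intersection $\mathscr D$ is normal in $\mathscr G$ and contained in $\mathscr H$. The group $\mathscr G^0/\mathscr D$ embeds in $\prod_i\mathscr G^0/\mathscr B_i\cong(\mathscr G^0/\mathscr B)^s$, so it is linear. It has finite index in $\mathscr G/\mathscr D$, which is therefore linear too.
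\end{proof}

\begin{proof}[Proof of Theorem \ref{SN}]
Let $\mathscr G=\mathscr G(E|k)$ and $\mathscr H=\mathscr G(E|K)$. Let $\mathscr N$ be the largest connected linear closed subgroup of $\mathscr G^0$, given by (A2). It is preserved by every automorphism of the algebraic group $\mathscr G^0$, so it is normal in $\mathscr G$, and $\mathscr H\mathscr N$ is a closed subgroup. Put
$$M=E^{\mathscr H\mathscr N}=K\cap E^{\mathscr N}.$$
The field $E^{\mathscr N}$ is strongly normal over $k^0=E^{\mathscr G^0}$, and its group is the abelian variety $\mathscr G^0/\mathscr N$. Every closed subgroup of an abelian variety is normal, with an abelian variety as quotient. As $k^0\subseteq k^0M\subseteq E^{\mathscr N}$, it follows from (G1) that $k^0M$ is an abelian extension of $k^0$.

\emph{Part (c).} If $M$ is not algebraic over $k$, then (ii) holds. If $M$ is algebraic over $k$, then $M\subseteq k^0$, that is, $\mathscr G^0\subseteq\mathscr H\mathscr N$. Take $\mathscr D$ as in Lemma \ref{group}. Then $L=E^{\mathscr D}$ contains $K$ and is a Picard-Vessiot extension of $k$, by (G1) and (G2). Theorem \ref{PV}, applied to $L$, now gives (i).

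\emph{Part (a).} By the previous paragraph, we may assume that $M$ is not algebraic over $k$. Then $K$ is algebraic over $M$, by irreducibility. Since $\mathscr N$ is connected, $E^{\mathscr N}$ is algebraically closed in $E$, and it contains $M$. Hence $K\subseteq E^{\mathscr N}$. So $K=M$, and $k^0K$ is an abelian extension of $k^0$.

\emph{Part (b).} It suffices to show that $M$ is algebraic over $k$. Being finitely generated, $M$ embeds over $k$ in a rational function field $k(t_1,\dots,t_n)$. For an algebraic closure $\bar k\supseteq k^0$ we obtain an embedding
$$\bar k\otimes_kM\hookrightarrow\bar k(t_1,\dots,t_n).$$
In particular, $k^0\otimes_kM$ is a domain. It is integral over $M$, so it is a field, and multiplication identifies it with $k^0M$. Let $A$ be the abelian variety $\mathscr G(k^0M|k^0)$. By (G3),
$$\bar k(A)\cong\bar k\otimes_{k^0}k^0M\cong\bar k\otimes_kM\hookrightarrow\bar k(t_1,\dots,t_n).$$
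This gives a dominant rational map from $\mathbb P^n$ to $A$ over $\bar k$. By (A3), $A$ is a point, and therefore $k^0M=k^0$.
\end{proof}

\end{document}
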